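# REGULARIZATION IN KERNEL LEARNING WITHOUT ASSUMPTIONS ON THE KERNEL

Claude

*Autonomous unpublished manuscript*

We prove an exact oracle inequality for regularized learning in an arbitrary reproducing kernel Hilbert space (RKHS), with exponential confidence and no logarithmic factors. Nothing is assumed about the eigenfunctions, the eigenvalues or the design. The squared loss is capped at a constant level and the output is clipped, and we show that neither step can be omitted. In dimension $d$ we obtain excess risk $O((d+\log(1/\delta))/n)$, even if only $\mathbb E(Y^2|X)$ is bounded.

**1. Introduction.** Let $Z=(X,Y)$ be a random pair in $\Omega\times\mathbb R$, let $\mu$ be the law of $X$ and put $\eta=\mathbb E(Y|X)$. We observe independent copies $Z_1,\dots,Z_n$ of $Z$ and write $P$ and $P_n$ for expectation and sample mean. Let $H$ be a separable RKHS of measurable functions on $\Omega$, with kernel $K$ and norm $\|\cdot\|$, and let $\ell_f=(f(X)-Y)^2$. In regularized learning one minimizes $P_n\ell_f+V(\|f\|)$ over $H$, and one would like the minimizer to satisfy, with high probability,

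$$P\ell_{\hat f}\le\inf_{f\in H}\big(P\ell_f+cV(\|f\|)\big).\tag{1.1}$$

Such an oracle inequality is called *exact* because the coefficient of $P\ell_f$ is one. It is informative however poorly $H$ approximates $\eta$.

Mendelson and Neeman [12] discovered that $V$ may grow much more slowly than the customary $r^2$. Their Theorem A gives (1.1), for large $n$ and with probability $1-e^{-u/2}$, when $V(r)$ is of order

$$\big(u+\log n+\log\log(r+e)\big)\left(\frac{(r+1)^{2p}\log^2n}{n}\right)^{1/(1+p)}\tag{1.2}$$

and $\log\log n\lesssim u\lesssim(\log n)^{2/(1-p)}$. They assume that $Y$ is bounded, that $K$ is continuous on a compact space, that the eigenvalues of the integral operator $T_K$ satisfy $\lambda_i\lesssim i^{-1/p}$ with $0<p<1$, and that its eigenfunctions are uniformly bounded. They leave open whether the last assumption is needed.

Later high-probability bounds weakened that assumption. Steinwart, Hush and Scovel [16] clipped the minimizer and obtained rates free of logarithms from an interpolation inequality for $\|f\|_\infty$; their oracle inequality is not exact. Fischer and Steinwart [7] and Zhang, Li and Lin [21] use an embedding of a power of $H$ into $L_\infty$, and reach the optimal rate when $\eta$ is smooth enough relative to that embedding. Without such a condition, bounds in expectation are available from online learning; see Jun, Cutkosky and Orabona [10] and Jézéquel, Gaillard and Rudi [9].

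Passing from expectation to high probability is a real difficulty, even when $\dim H=d<\infty$. Estimators with values in $H$ cannot work for all designs [15, 20]. Other estimators may have negative excess risk, so Markov's inequality does not apply to them. Indeed, the expected excess risk $O(d/n)$ is attained by the Forster–Warmuth estimator [8] and by clipped least squares, but Mourtada, Vaškevičius and Zhivotovskiy [13] showed that both fail with constant probability. They constructed an estimator with excess risk

$$O\left(\frac{d\log(n/d)+u}{n}\right)\tag{1.3}$$

with probability $1-e^{-u}$. This is the work closest to ours, and (1.3) is still quoted as the best known bound in [17]. The high-probability online-to-batch bounds of [19] also lose logarithmic factors.

Our approach is to localize with a random ellipsoid, built from half of the sample, in place of a ball of $L_2(\mu)$. Out-of-sample leverage scores control the complexity of this ellipsoid for every design. A function that is huge at a few sample points need not lie in the ellipsoid, but a random half misses each such point with probability $1/2$. Averaging over the half therefore charges only a constant for each of them. This is the reason for capping the loss.

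Several ingredients are borrowed. Gaussian smoothing of empirical processes is used in [4, 14], and priors built from part of the sample in [2]. Leverage scores relative to a subsample appear in [6], and the pairing of a forward and a backward martingale comes from [1]. Gaining a negative quadratic term from a midpoint goes back to aggregation theory [3, 11], and robust min–max estimators to [4]. The new points are Theorem 3.1 and the way it is matched to the loss.

To state the results, let $\mathbf K=(K(X_i,X_j))_{i,j\le n}$ and define the effective dimensions

$$\hat N(\lambda)=\operatorname{tr}\big(\mathbf K(\mathbf K+n\lambda I)^{-1}\big),\qquad N(\lambda)=\mathbb E\hat N(\lambda).$$

Set

$$\rho_n(r)=\inf_{\lambda>0}\Big(\lambda r^2+\frac{N(\lambda)}n\Big),\qquad\hat\rho_n(r)=\inf_{\lambda>0}\Big(\lambda r^2+\frac{\hat N(\lambda)}n\Big).$$

We write $[t]=\max\{-1,\min\{t,1\}\}$. A *near-minimizer* of a functional is a point at which it is within $1/n$ of its infimum.

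THEOREM A. *There are absolute constants $B,\kappa_1,\kappa_2$ with the following property. Assume that $|Y|\le1$. Either let $V=\hat\rho_n$ and $\bar V=\rho_n$, or let $V=\bar V$ be any nonrandom, nondecreasing function with $V\ge\rho_n$. For every $n\ge1$ and $u\ge1$, with probability at least $1-e^{-u}$, every near-minimizer $\hat f\in H$ of*

$$P_n\min\{\ell_f,B^2\}+\kappa_1V(\|f\|)\tag{1.4}$$

*satisfies*

$$P\ell_{[\hat f]}\le\inf_{f\in H}\big(P\ell_f+\kappa_2\bar V(\|f\|)\big)+\kappa_2\frac un.\tag{1.5}$$

With $V=\hat\rho_n$, the procedure needs no knowledge of $u$, of the spectrum or of the smoothness of $\eta$. A different procedure handles unbounded $Y$.

THEOREM B. *There are an absolute constant $\kappa_3$ and an estimator $\tilde f$, depending only on $K$ and the sample, with the following property. If $\mathbb E(Y^2|X)\le1$, then for every $n\ge1$ and $u\ge1$, with probability at least $1-e^{-u}$,*

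$$P\ell_{\tilde f}\le\inf_{f\in H}\big(P\ell_f+\kappa_3\rho_n(\|f\|)\big)+\kappa_3\frac un.$$

Any other known bound on $|Y|$ or on $\mathbb E(Y^2|X)$ is handled by rescaling. Some such bound is necessary [13].

If $\dim H=d$, then $\rho_n\le d/n$. Theorem B thus gives excess risk $O((d+u)/n)$ under the hypothesis of [13], which removes the logarithm from (1.3). For bounded $Y$ one may take $V\equiv d/n$ in Theorem A, so that no regularization is needed.

If $\lambda_i\le ai^{-1/p}$, we will see that

$$\rho_n(r)\le2\left(\frac{a^pr^{2p}}{(1-p)n}\right)^{1/(1+p)}.\tag{1.6}$$

The right-hand side is an admissible $V$. Compared with (1.2), the eigenfunction assumption, the logarithms and the restrictions on $n$ and $u$ are gone, and $u$ enters additively. If moreover $\eta$ lies in the range of $T_K^\sigma$ with $0<\sigma\le1/2$, both theorems give

$$\|\text{estimator}-\eta\|_{L_2(\mu)}^2\lesssim n^{-2\sigma/(2\sigma+p)}+\frac un\tag{1.7}$$

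for all $\sigma$ and $p$. In [7], this rate requires $2\sigma+p$ to exceed the embedding exponent.

Our estimator differs from that of [12], and it has to: Section 6 shows that their theorem is false without an assumption on the eigenfunctions. That section also explains why (1.6) and $(d+u)/n$ are optimal. We do not claim that $\rho_n$ is the minimax rate for each individual kernel. The constants are large, and (1.4) is not convex. Theorem 4.2 gives a convex variant with weaker confidence, but we have no polynomial-time algorithm attaining (1.5) for all $u$.

**2. Preliminaries.** The letter $c$ stands for an absolute constant that may change at each occurrence. We put $K_x=K(x,\cdot)$, so that $f(x)=\langle f,K_x\rangle$. We fix a regular conditional law of $Y$ given $X$ under which the hypothesis on $Y$ holds for every $x$.

We use two standard facts. First, if $0\le g\le b$ and $0<\varepsilon\le1$, Chernoff's bound shows that with probability at least $1-e^{-u}$,

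$$P_ng\le(1+\varepsilon)Pg+\frac{bu}{\varepsilon n}.\tag{2.1}$$

Second, let $G$ be a centered Gaussian vector in a Euclidean space, with invertible covariance $\Gamma$. The variational formula for relative entropy gives, for every bounded measurable $U$ and every $h$,

$$\mathbb EU(h+G)\le\log\mathbb Ee^{U(G)}+\tfrac12\langle h,\Gamma^{-1}h\rangle.\tag{2.2}$$

We also need concentration for self-bounding functions.

THEOREM 2.1 ([5], Theorem 6.12). *Let $W\ge0$ be a function of $n$ independent variables. Suppose that there are functions $W_i$, not depending on the $i$th variable, with $0\le W-W_i\le1$ and $\sum_i(W-W_i)\le W$. Then $\mathbb Ee^{sW}\le\exp((e^s-1)\mathbb EW)$ for all real $s$.*

The functions $\rho_n$ and $\hat\rho_n$ are nondecreasing, and $\rho_n(tr)\le t^2\rho_n(r)$ for $t\ge1$. The function $N$ is continuous, nonincreasing and tends to zero at infinity. For integers $j\ge1$ put

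$$\lambda^{(j)}=\inf\{\lambda>0:N(\lambda)\le j\}.$$

The next lemma is proved in the Appendix.

LEMMA 2.2. *Let $u\ge1$.*

(i) *For all $\lambda>0$ and real $s$, $\mathbb Ee^{s\hat N(\lambda)}\le\exp((e^s-1)N(\lambda))$.*

(ii) *With probability at least $1-2e^{-u}$, $\rho_n(r)\le10\hat\rho_n(r)+11u/n$ for all $r\ge0$.*

(iii) *For each $r$, with probability at least $1-e^{-u}$, $\hat\rho_n(r)\le2\rho_n(r)+2u/n$.*

(iv) *If $\mathbb EK(X,X)<\infty$, then $N(\lambda)\le\sum_i\lambda_i/(\lambda_i+\lambda)$.*

If $\lambda_i\le ai^{-1/p}$, part (iv) gives

$$N(\lambda)\le\int_0^\infty\min\{1,ax^{-1/p}/\lambda\}\,dx=\frac{(a/\lambda)^p}{1-p}.$$

Balancing the two terms in $\rho_n$ yields (1.6). If $\eta=T_K^\sigma g$ with $\sigma\le1/2$, then $f=T_K(T_K+\lambda)^{-1}\eta$ satisfies $\|f-\eta\|_{L_2}^2+\lambda\|f\|^2\le\lambda^{2\sigma}\|g\|_{L_2}^2$. The choice $\lambda=n^{-1/(2\sigma+p)}$ then gives (1.7).

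**3. A uniform estimate with a capped remainder.** Let $k\in\{1,2\}$. We call a measurable function $\phi:\mathbb R^k\times(\Omega\times\mathbb R)\to[-1,1]$ *regular* if:

1. $\phi(\cdot,z)$ has a $b(z)$-Lipschitz gradient, where $\mathbb E(b(Z)|X=x)\le1$ for all $x$;
2. $\mathbb E(\phi(t,Z)^2|X=x)\le|t|^2$ for all $t$ and $x$.

For $h\in H^k$ and $z=(x,y)$, put $\phi_h(z)=\phi(h(x),z)$ and $\|h\|^2=\sum_j\|h_j\|^2$.

THEOREM 3.1. *For every $0<\varepsilon\le1$ there is a constant $C$, depending only on $\varepsilon$, with the following property. If $\phi$ is regular and $u\ge1$, then with probability at least $1-e^{-u}$, every $h\in H^k$ satisfies*

$$(P-P_n)\phi_h\le P_n\min\{\varepsilon|h|^2,C\}+C\Big(\rho_n(\|h\|)+\frac un\Big).$$

It matters that the remainder is both empirical and bounded. The learning algorithm can control it, and a single observation cannot spoil it.

3.1. *The random ellipsoid.* Fix $\lambda>0$. Let $\delta_1,\dots,\delta_n$ be independent fair $\{0,1\}$-valued variables, independent of the sample, and let $J=\{i:\delta_i=1\}$. Define

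$$A=n\lambda I+\sum_{i\in J}K_{X_i}\otimes K_{X_i},\qquad\sigma^2(x)=\langle K_x,A^{-1}K_x\rangle,\qquad q=\frac{\sigma^2}{1+\sigma^2}.$$

LEMMA 3.2. $\ \mathbb E\exp(nPq/16)\le\exp(5N(\lambda)/2)$.

PROOF. The vectors $\xi_t=\delta_tK_{X_t}$ are independent and identically distributed. Let $A_t=n\lambda I+\sum_{s\le t}\xi_s\otimes\xi_s$. By the Sherman–Morrison formula,

$$Q_t:=\langle\xi_t,A_t^{-1}\xi_t\rangle=\frac{\langle\xi_t,A_{t-1}^{-1}\xi_t\rangle}{1+\langle\xi_t,A_{t-1}^{-1}\xi_t\rangle}\in[0,1].$$

Put $\beta_t=\mathbb E(Q_t|\xi_1,\dots,\xi_{t-1})$. Since $A_{t-1}\preceq A$, we have $\beta_t\ge Pq/2$. All sums below run over $n/2<t\le n$, so that $\sum1/t\le1$ and $\sum\beta_t\ge nPq/4$.

The conditional mean of $e^{-Q_t}$ is at most $1-(1-e^{-1})\beta_t\le e^{-\beta_t/2}$. Therefore

$$\mathbb E\exp\sum(\beta_t/2-Q_t)\le1.\tag{3.1}$$

Now reverse time. Let $\mathcal G_t$ be generated by the unordered family $\{\xi_1,\dots,\xi_t\}$ and by $\xi_{t+1},\dots,\xi_n$. These $\sigma$-fields decrease with $t$, and $Q_t$ is $\mathcal G_{t-1}$-measurable. The variable $M=\operatorname{tr}(I-n\lambda A_n^{-1})$ is $\mathcal G_n$-measurable and at most $\hat N(\lambda)$. By exchangeability,

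$$\mathbb E(Q_t|\mathcal G_t)=t^{-1}\operatorname{tr}(I-n\lambda A_t^{-1})\le M/t,$$

so $\mathbb E(e^{Q_t}|\mathcal G_t)\le e^{(e-1)M/t}$. Conditioning successively, starting with the smallest $t$, and applying Lemma 2.2(i), we get

$$\mathbb E\exp\sum Q_t\le\mathbb Ee^{(e-1)\hat N(\lambda)}\le e^{5N(\lambda)}.\tag{3.2}$$

By (3.1), (3.2) and Cauchy–Schwarz, $\mathbb E\exp(\sum\beta_t/4)\le e^{5N(\lambda)/2}$. □

3.2. *Proof of Theorem 3.1.* Set $\theta=\varepsilon/9$ and $\gamma=\theta^2/1728$, and define

$$\Xi(\lambda)=n\sup_{h\in H^k}\Big((P-P_n)\phi_h-P_n\min\{\varepsilon|h|^2,2/\gamma\}-\lambda\|h\|^2\Big).$$

Most of the work is to show that

$$\mathbb Ee^{\gamma\Xi(\lambda)/2}\le e^{5N(\lambda)/4}.\tag{3.3}$$

The expression in the supremum is continuous in $h$, and passing to a subspace of $H$ can only decrease the Gram matrix, and hence $N$. By monotone convergence, it suffices to prove (3.3) when $\dim H<\infty$.

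Write $m(t)=\min\{|t|^2,1\}$ and $\alpha_i(h)=P\phi_h-\phi_h(Z_i)\in[-2,2]$. Let $\mathcal F$ be generated by $J$ and $(Z_i)_{i\in J}$.

*Step 1: one function.* Fix $g\in H^k$ and let $F=\theta\phi_g+4\theta^2m(g)$. Since $\theta\le1/4$, we have $e^{-F}\le1-F+F^2$ and $F^2\le2\theta^2\phi_g^2+2\theta^2m(g)$. Regularity gives $P\phi_g^2\le Pm(g)$, so $Pe^{-F}\le1-\theta P\phi_g\le e^{-\theta P\phi_g}$. Hence

$$U(g)=\sum_{i\notin J}\big(\theta\alpha_i(g)-4\theta^2m(g(X_i))\big)$$

satisfies $\mathbb E(e^{U(g)}|\mathcal F)\le1$.

*Step 2: smoothing.* Let $G\in H^k$ have independent centered Gaussian components with covariance $\theta^{-2}A^{-1}$, and put $W=\log\mathbb E_Ge^{U(G)}$. The law of $G$ is $\mathcal F$-measurable, so $\mathbb Ee^W\le1$. By (2.2), for every $h$,

$$\mathbb E_GU(h+G)\le W+\frac{\theta^2}2\Big(\sum_{i\in J}|h(X_i)|^2+n\lambda\|h\|^2\Big).\tag{3.4}$$

Let $a(z)=\min\{1,(1+b(z))\sigma^2(x)\}$. The vector $G(x)$ is centered and $\mathbb E_G|G(x)|^2\le2\theta^{-2}\sigma^2(x)$. Taylor's formula and the bound $|\phi|\le1$ give

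$$|\mathbb E_G\phi_{h+G}(z)-\phi_h(z)|\le2\theta^{-2}a(z).$$

Also, since $m(s+t)\le2m(s)+2m(t)$,

$$\mathbb E_Gm(h(x)+G(x))\le2m(h(x))+4\theta^{-2}a(z).$$

Define

$$S=\sup_h\Big(\sum_{i\notin J}\big(\alpha_i(h)-8\theta m(h(X_i))\big)-\frac\theta2\sum_{i\in J}|h(X_i)|^2-\frac\theta2n\lambda\|h\|^2\Big).$$

Inserting the two estimates into (3.4), and using $16\le4/\theta$, we obtain

$$S\le\theta^{-1}W+6\theta^{-2}T,\qquad T=nPa+\sum_{i\notin J}a(Z_i).$$

By the conditional Jensen inequality, $Pa\le P\min\{1,2\sigma^2\}\le3Pq$. Since $0\le a\le1$,

$$\mathbb E(e^{T/144}|\mathcal F)\le e^{3nPa/144}\le e^{nPq/16}.$$

We have $2\gamma/\theta\le1$ and $12\gamma/\theta^2=1/144$. Cauchy–Schwarz and Lemma 3.2 therefore give

$$\mathbb Ee^{\gamma S}\le e^{5N(\lambda)/4}.\tag{3.5}$$

*Step 3: averaging over $J$.* Fix the sample and $h$, and abbreviate $t_i=h(X_i)$ and $\alpha_i=\alpha_i(h)$. By the independence of the $\delta_i$,

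$$\mathbb E_\delta e^{\gamma S}\ge e^{-\gamma n\lambda\|h\|^2/2}\prod_{i=1}^n\frac{e^{\gamma(\alpha_i-8\theta m(t_i))}+e^{-\gamma\theta|t_i|^2/2}}2.$$

By the arithmetic–geometric mean inequality, the $i$th factor is at least $\exp(\frac\gamma2(\alpha_i-9\theta|t_i|^2))$. Keeping only its first summand shows that it is also at least $\frac12e^{-4\gamma}\ge\exp(\frac\gamma2\alpha_i-1)$. So it is at least

$$\exp\Big(\frac\gamma2\big(\alpha_i-\min\{\varepsilon|t_i|^2,2/\gamma\}\big)\Big).$$

Taking the supremum over $h$ gives $\mathbb E_\delta e^{\gamma S}\ge e^{\gamma\Xi(\lambda)/2}$. Together with (3.5), this proves (3.3).

*Step 4: all values of $\lambda$.* By (3.3), $\mathbb Ee^{\gamma\Xi(\lambda^{(j)})/2}\le e^{5j/4}$; if $\lambda^{(j)}=0$, this follows by monotone convergence. Since $\sum_{j\ge1}e^{-j}<1$, with probability at least $1-e^{-u}$ we have $\gamma\Xi(\lambda^{(j)})/2\le9j/4+u$ for all $j$.

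Given $\lambda>0$, take $j=\lfloor N(\lambda)\rfloor+1$. Then $\lambda^{(j)}\le\lambda$, so $\Xi(\lambda)\le7(N(\lambda)+u)/\gamma$. Optimizing over $\lambda$ for each $h$ proves the theorem with $C=7/\gamma$. □

**4. Removing the eigenfunction assumption.** We will apply Theorem 3.1 to a smooth, bounded loss lying between the clipped loss and the squared loss. Define

$$w(s)=\begin{cases}s^2,&|s|\le2,\\8-(4-|s|)_+^2,&|s|>2,\end{cases}\qquad v(s)=s^2-w(s)\ge0.$$

Then $0\le w\le8$, $|w'|\le4$ and $w'$ is $2$-Lipschitz. Moreover,

$$([t]-y)^2\le w(t-y)\qquad\text{whenever }|y|\le1.\tag{4.1}$$

Let $\psi$ be either the capped square $\min\{s^2,B^2\}$ or Huber's function $s^2-(|s|-B)_+^2$. Put

$$\Lambda(s,t)=\tfrac32\psi(t)-\tfrac12\psi(s)-\psi\Big(\frac{s+t}2\Big),\qquad\zeta(s)=\min\Big\{\tfrac{31}{32}v(s),\ \tfrac32\psi(s)+B^2\Big\}.$$

The following elementary inequality, proved in the Appendix, replaces convexity.

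LEMMA 4.1. *If $B\ge10$, then for all real $s,t$,*

$$w(t)-w(s)+\tfrac18\min\{(t-s)^2,B^2\}\le\Lambda(s,t)+\zeta(s).$$

PROOF OF THEOREM A. Let $\psi$ be the capped square. Let $C_0$ be the constant of Theorem 3.1 for $\varepsilon=1/64$, and take $B^2=\max\{100,64C_0\}$ and $\kappa_1=640C_0$. Write $\pi(f)=\kappa_1V(\|f\|)$, and fix $f^*\in H$ with $P\ell_{f^*}<\infty$.

The function

$$\phi(t,z)=\tfrac18\big(w(f^*(x)+t-y)-w(f^*(x)-y)\big)$$

is regular. Apply Theorem 3.1 to $h=f-f^*$, and note that $\rho_n(\|f-f^*\|)\le4\rho_n(\|f\|)+4\rho_n(\|f^*\|)$. By Lemmas 2.2(ii) and 4.1, with probability at least $1-3e^{-u}$, every $f\in H$ satisfies

$$Pw(f-Y)-Pw(f^*-Y)\le P_n\Lambda(f^*-Y,f-Y)+P_n\zeta(f^*-Y)+\frac{\pi(f)+\pi(f^*)}2+\frac{cu}n.\tag{4.2}$$

Compare a near-minimizer $\hat f$ with $f^*$ and with $g=(\hat f+f^*)/2$. Since $V$ is nonnegative and nondecreasing, $\pi(g)\le\pi(\hat f)+\pi(f^*)$. Thus

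$$P_n\big(\psi(\hat f-Y)-\psi(f^*-Y)\big)\le\pi(f^*)-\pi(\hat f)+1/n,$$

$$P_n\big(\psi(\hat f-Y)-\psi(g-Y)\big)\le\pi(f^*)+1/n.$$

Half of the first inequality plus the second bounds the $\Lambda$ term in (4.2) by $\frac32\pi(f^*)-\frac12\pi(\hat f)+\frac3{2n}$. So $\pi(\hat f)$ cancels, and (4.1) yields

$$P\ell_{[\hat f]}\le Pw(f^*-Y)+P_n\zeta(f^*-Y)+2\pi(f^*)+\frac{cu}n.\tag{4.3}$$

Now $0\le\zeta\le5B^2/2$ and $\zeta\le\frac{31}{32}v$. By (2.1) with $\varepsilon=1/31$, with probability at least $1-e^{-u}$,

$$P_n\zeta(f^*-Y)\le Pv(f^*-Y)+\frac{cu}n.\tag{4.4}$$

Since $w(s)+v(s)=s^2$, Lemma 2.2(iii) shows that, with probability at least $1-5e^{-u}$,

$$P\ell_{[\hat f]}\le P\ell_{f^*}+c\bar V(\|f^*\|)+\frac{cu}n.$$

Replace $u$ by $u+2$ and choose $f^*$ to be a near-minimizer of the right-hand side of (1.5). □

The cap, as opposed to Huber's function, was needed only in (4.4).

THEOREM 4.2. *In the setting of Theorem A, let $\psi$ be Huber's function. With probability at least $1-e^{-u}$, every near-minimizer of $P_n\psi(f-Y)+\kappa_1V(\|f\|)$ satisfies*

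$$P\ell_{[\hat f]}\le\inf_{f\in H}\Big(P\ell_f+c\bar V(\|f\|)+\frac cn\min\{e^u,(1+\|f\|_\infty)u\}\Big).$$

PROOF. The derivation of (4.3) is unchanged. Since $\zeta(s)\le3B|s|+B^2$, (2.1) gives (4.4) with last term $c(1+\|f^*\|_\infty)u/n$.

Also, $\zeta^2\le10B^2v$. Indeed, $\zeta\le\min\{v,5B^2/2\}$ for $|s|\le B$, while $\zeta\le3B|s|$ and $v\ge0.9s^2$ for $|s|>B$. By Chebyshev's inequality, with probability at least $1-e^{-u}$,

$$P_n\zeta\le\tfrac{31}{32}Pv+(10B^2e^uPv/n)^{1/2}\le Pv+80B^2e^u/n,$$

where $\zeta$ and $v$ are evaluated at $f^*-Y$. Use the better of the two bounds for $f^*$ and conclude as before. □

REMARK 4.3. For $V=\hat\rho_n$, a grid of $O(n)$ values of $\lambda$ approximates the regularization term to within $1/(2n)$. The estimator of Theorem 4.2 is therefore found by solving $O(n)$ convex problems in $n$ variables.

**5. Removing the boundedness of $Y$.** When $Y$ has heavy tails, capping the loss introduces a bias. We instead truncate differences of losses.

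Let $\chi$ be the odd function with $\chi'(t)=\min\{1,(2-|t|/2)_+\}$. Thus $\chi(t)=t$ on $[-2,2]$, $|\chi|\le3$ and $\chi'$ is $\frac12$-Lipschitz. For absolute constants $R\ge1$, $B_1\ge6$ and $\kappa_4$, chosen below in that order, put

$$\tau(s)=R\chi(s/R),\qquad\omega(t)=\min\{t^2-\chi(t)^2,B_1^2\},$$

$$\pi(f)=\tfrac1{16}P_n\omega(f)+\kappa_4\hat\rho_n(\|f\|),$$

$$\hat T(f,g)=P_n\Big(\chi(f)^2-\chi(g)^2-2\tau\big(Y(\chi(f)-\chi(g))\big)\Big).$$

The estimator of Theorem B is $\tilde f=\chi(\hat f)$, where $\hat f\in H$ is a near-minimizer of

$$S(f)=\sup_{g\in H}\big(\hat T(f,g)+\pi(f)-4\pi(g)\big).$$

For the analysis, note that $|\eta|\le1$ and define

$$L(f)=P(\chi(f)-\eta)^2,\qquad L_n(f)=P_n(\chi(f)-\eta)^2,$$

$$F^\circ=\inf_H(L_n+3\pi),\qquad\Delta(f)=L_n(f)+4\pi(f)-F^\circ\ge\pi(f).$$

Fix $f^*\in H\cap L_2(\mu)$ and let $D(f)=P_n\min\{(f-f^*)^2,B_1^2\}$.

For $|y|\le1$ we have $(t-y)^2-(\chi(t)-y)^2=(t-\chi(t))(t+\chi(t)-2y)$. This vanishes for $|t|\le2$, and $|t+\chi(t)|\ge4$ otherwise. Hence

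$$\tfrac12(t^2-\chi(t)^2)\le(t-y)^2-(\chi(t)-y)^2\le\tfrac32(t^2-\chi(t)^2).\tag{5.1}$$

LEMMA 5.1. *For every $f\in H$, $D(f)\le54(\Delta(f)+\Delta(f^*))$.*

PROOF. Let $l(t)=(\chi(t)-y)^2$ with $|y|\le1$. We claim that

$$\min\{(s-t)^2,B_1^2\}\le2\Big(l(s)+l(t)-2l\Big(\frac{s+t}2\Big)\Big)+3\omega(s)+3\omega(t).$$

If $\omega(s),\omega(t)<B_1^2$, this follows from the parallelogram identity and (5.1). Otherwise, since $0\le l\le16$, the right-hand side is at least $3B_1^2-64\ge B_1^2$.

Let $g=(f+f^*)/2$. Since $\omega(t)$ is nondecreasing in $|t|$, we have $\pi(g)\le\pi(f)+\pi(f^*)$. So $L_n(g)\ge F^\circ-3\pi(f)-3\pi(f^*)$, and therefore

$$L_n(f)+L_n(f^*)-2L_n(g)\le3(\Delta(f)+\Delta(f^*)).$$

Average the claim over the sample with $y=\eta(X_i)$, and use $P_n\omega(f)\le16\Delta(f)$ and the same bound for $f^*$. □

LEMMA 5.2. *The constants $R,B_1,\kappa_4$ can be chosen so that, with probability at least $1-5e^{-u}$, all $f,g\in H$ satisfy*

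$$|\hat T(f,g)-L_n(f)+L_n(g)|\le\tfrac1{10}(\Delta(f)+\Delta(g))+E,\tag{5.2}$$

$$L(f)-L(f^*)\le L_n(f)-L_n(f^*)+\tfrac1{10}\Delta(f)+E,\tag{5.3}$$

*where $E=\frac15\Delta(f^*)+cu/n$.*

PROOF. Let $\varepsilon_0=1/1080$ and $R=4/\varepsilon_0$. For $t\in\mathbb R^2$ put

$$\xi=\chi(f^*(x)+t_1)-\chi(f^*(x)+t_2),\qquad\phi(t,z)=\tau(y\xi)-\mathbb E(\tau(Y\xi)|X=x).$$

Then $|\phi|\le6R$ and $\mathbb E(\phi^2|X)\le\xi^2\le2|t|^2$. The gradient of $\tau(y\xi)$ in $t$ is $(y^2+|y|)$-Lipschitz, so that of $\phi$ is $(y^2+|y|+2)$-Lipschitz. Thus $\pm\phi/(6R)$ are regular, and $P\phi_h=0$ for all $h$.

Take $h=(f-f^*,g-f^*)$, so that $\xi=\chi(f)-\chi(g)$. From $|\tau(s)-s|\le s^2/(2R)$ we get

$$|\hat T(f,g)-L_n(f)+L_n(g)|\le2|P_n\phi_h|+P_n\xi^2/R.$$

Since $\chi$ is $1$-Lipschitz and bounded by $3$, $P_n\xi^2\le2(D(f)+D(g))$. Apply Theorem 3.1 to both signs with $\varepsilon=\varepsilon_0/(24R)$, and require $B_1^2\ge C/\varepsilon$. The left-hand side of (5.2) is then at most

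$$\varepsilon_0(D(f)+D(g))+c\big(\rho_n(\|f\|)+\rho_n(\|g\|)+\rho_n(\|f^*\|)+u/n\big).$$

Next apply Theorem 3.1, with $\varepsilon=\varepsilon_0/16$, to the regular function

$$\tfrac1{16}\Big(\big(\chi(f^*(x)+t)-\eta(x)\big)^2-\big(\chi(f^*(x))-\eta(x)\big)^2\Big).$$

After increasing $B_1$ if necessary, this gives

$$L(f)-L(f^*)\le L_n(f)-L_n(f^*)+\varepsilon_0D(f)+c\big(\rho_n(\|f\|)+\rho_n(\|f^*\|)+u/n\big).$$

By Lemma 5.1, $\varepsilon_0D(f)\le\frac1{20}(\Delta(f)+\Delta(f^*))$. The constants $c$ above do not depend on $\kappa_4$. So if $\kappa_4$ is large enough, Lemma 2.2(ii) bounds each term $c\rho_n(\|f\|)$ by $\frac1{20}\Delta(f)$ plus an absolute multiple of $u/n$. Both claims follow. □

PROOF OF THEOREM B. Work on the event of Lemma 5.2. Let $f^\circ$ be a near-minimizer of $L_n+3\pi$, so that $\Delta(f^\circ)\le\pi(f^\circ)+1/n$. Recall that $L_n(g)+4\pi(g)=F^\circ+\Delta(g)$ for every $g$. By (5.2),

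$$S(f^\circ)\le-1.9\,\pi(f^\circ)+E+2/n.$$

Put $x=L_n(\hat f)-F^\circ$, so that $\Delta(\hat f)=x+4\pi(\hat f)$. Taking $g=f^\circ$ in the definition of $S(\hat f)$ and using (5.2) again,

$$S(\hat f)\ge x+\pi(\hat f)-0.1\,\Delta(\hat f)-1.1\,\pi(f^\circ)-E-2/n.$$

Since $S(\hat f)\le S(f^\circ)+1/n$, it follows that $0.9x+0.6\pi(\hat f)\le2E+5/n$. Consequently,

$$x+0.1\,\Delta(\hat f)=1.1x+0.4\pi(\hat f)\le\tfrac{11}9\big(0.9x+0.6\pi(\hat f)\big)\le3E+7/n.$$

Insert this into (5.3). As $F^\circ-L_n(f^*)=4\pi(f^*)-\Delta(f^*)$,

$$L(\hat f)-L(f^*)\le4\pi(f^*)-\Delta(f^*)+4E+7/n\le4\pi(f^*)+cu/n.$$

By (2.1) and Lemma 2.2(iii), outside a further event of probability $2e^{-u}$,

$$4\pi(f^*)\le\tfrac12P\omega(f^*)+c\rho_n(\|f^*\|)+cu/n.$$

Finally, (5.1) gives $L(f^*)+\frac12P\omega(f^*)\le P(f^*-\eta)^2$, and $P\ell_f-P(f-\eta)^2$ does not depend on $f$. Replace $u$ by $u+2$ and choose $f^*$ as in the proof of Theorem A. □

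**6. What cannot be improved.** We first show that clipping is needed. The mechanism, a rare point of high leverage, is the one used in [15].

PROPOSITION 6.1. *Let $V_n\ge0$ be nondecreasing functions with $V_n(L\sqrt n)\to0$ for every $L>0$. Let $\psi$ be the square, the capped square or Huber's function. There are a continuous kernel $K\le1$ on a compact metric space, a distribution with $Y\in\{0,1\}$ and $\lambda_j\le2\cdot100^{-j}$, and integers $n_j\to\infty$ with the following property. For $n=n_j$, with probability tending to one, every near-minimizer of $P_n\psi(f-Y)+V_n(\|f\|)$ has $P\ell_{\hat f}\ge j/4$.*

The term (1.2) satisfies this hypothesis throughout its range of $u$. Without an assumption on the eigenfunctions, the estimator of [12] can therefore have unbounded risk along a subsequence, for one fixed distribution.

PROOF. Choose increasing integers $n_j\ge100^j$ with

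$$V_{n_j}(j^{5/2}\sqrt{n_j})+1/n_j\le10^{-j-2},$$

and put $a_j=1/(j^2\sqrt{n_j})$. Let $\Omega\subset\ell_2$ consist of $0$ and the points $a_je_j$ and $e_j/j$, with the linear kernel. Then $H$ is identified with $\ell_2$.

Let $Z=(a_je_j,1)$ with probability $10^{-j}$, let $Z=(e_j/j,0)$ with probability $1/(jn_j)$, and let $Z=(0,0)$ otherwise. The eigenvalues are $10^{-j}a_j^2+1/(j^3n_j)\le2/n_j$.

Take $n=n_j$. By the union bound and Chebyshev's inequality, the following hold with probability tending to one:

- the point $e_j/j$ is not observed;
- the frequency of $a_je_j$ is at least $0.9\cdot10^{-j}$;
- the total frequency of the points $a_ie_i$, $i>j$, is at most $0.2\cdot10^{-j}$.

The empirical loss is a sum of one term for each coordinate. Let $g$ minimize the first $j$ terms, with $g_i\in[0,1/a_i]$, and vanish in the other coordinates. Then $\|g\|\le j^{5/2}\sqrt{n_j}$. Comparing $\hat f$ with $g$ gives $0.9\,\psi(1-a_j\hat f_j)\le0.21$, so $a_j\hat f_j\ge1/2$. The point $e_j/j$ alone now contributes at least $(jn_j)^{-1}(2ja_j)^{-2}=j/4$ to the risk. □

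Clipping without the cap is not enough either, as a variant of the example in [13] shows. Let $K(x,x')=xx'$ on $[0,1]$. Let $Z=(1,0)$ with probability $1/(10n)$, and $Z=(n^{-1/2},1)$ otherwise. The function $\sqrt n\,x$ has risk $0.1$, and $\rho_n\le1/n$. With probability at least $0.09$ the point $(1,0)$ is observed, and then the least squares slope lies in $[0,\sqrt n/2]$. A nondecreasing regularization term cannot increase the slope of the minimizer, so its clipped risk is at least $0.225$.

Finally, classical examples show that the rates are sharp. For $k\le n$, let $\mu$ be uniform on $k$ points and let $K(x,x')=k^{1-1/p}\mathbf 1_{x=x'}$. All $k$ eigenvalues equal $k^{-1/p}$. Let $Y\in\{-1,1\}$ and $\eta(x)=\pm\frac14\sqrt{k/n}$, with unknown signs. By Assouad's lemma ([18], Section 2.7), every estimator has expected excess risk at least $ck/n$ for some choice of signs. Here $r^2=\|\eta\|^2=k^{1+1/p}/(16n)$, so $k/n$ is of order $(r^{2p}/n)^{1/(1+p)}$. This matches both (1.6) and the bound $d/n$.

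For the confidence term, let $u\le n$, let $H$ be spanned by the indicator of an atom of mass $u/(2n)$, and let $Y$ be that indicator times an unknown sign. The atom is missed with probability at least $e^{-u}$. So for one of the two signs, any estimator has excess risk at least $u/(2n)$ with probability at least $e^{-u}/2$.

## APPENDIX: PROOFS

PROOF OF LEMMA 2.2. (i) Put $x_i=K_{X_i}$, $A=n\lambda I+\sum_ix_i\otimes x_i$ and $A_i=A-x_i\otimes x_i$. Then

$$\hat N=\operatorname{tr}(I-n\lambda A^{-1})=\sum_i\langle x_i,A^{-1}x_i\rangle.$$

Let $W_i=\operatorname{tr}(I-n\lambda A_i^{-1})$ and $s_i=\langle x_i,A_i^{-1}x_i\rangle$. By the Sherman–Morrison formula,

$$0\le\hat N-W_i=\frac{n\lambda\|A_i^{-1}x_i\|^2}{1+s_i}\le\frac{s_i}{1+s_i}=\langle x_i,A^{-1}x_i\rangle.$$

Hence Theorem 2.1 applies.

(ii) If $\lambda^{(j)}>0$, then $N(\lambda^{(j)})=j$. By (i) with $s=-1$, the event $\hat N(\lambda^{(j)})\le j/10-u$ has probability at most $e^{-u-j/2}$. These probabilities sum to at most $2e^{-u}$.

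Suppose that none of these events occurs. If $N(\lambda)>1$, take $j=\lceil N(\lambda)\rceil-1$. Then $\lambda<\lambda^{(j)}$, so $\hat N(\lambda)\ge j/10-u$. Thus $N(\lambda)\le10\hat N(\lambda)+10u+1$ for every $\lambda>0$, which gives (ii).

(iii) Choose $\lambda$ within $1/(2n)$ of optimal for $\rho_n(r)$. By (i) with $s=1$, $\hat N(\lambda)\le2N(\lambda)+u$ with probability at least $1-e^{-u}$.

(iv) Let $\hat\Sigma=n^{-1}\sum_ix_i\otimes x_i$. Its mean has the same nonzero eigenvalues as $T_K$; let $(e_j)$ be an orthonormal eigenbasis of that mean. The function $\varphi(t)=t/(t+\lambda)$ is concave, so

$$\hat N=\operatorname{tr}\varphi(\hat\Sigma)\le\sum_j\varphi(\langle e_j,\hat\Sigma e_j\rangle).$$

Take expectations and apply Jensen's inequality. □

PROOF OF LEMMA 4.1. The left-hand side is at most $8+B^2/8\le B^2/4$. Since $\psi(\frac{s+t}2)\le\max\{\psi(s),\psi(t)\}$, we have $\Lambda\ge-\frac32\psi(s)$. This settles the case $\zeta=\frac32\psi(s)+B^2$. It remains to prove the inequality with $\frac{31}{32}v(s)$ in place of $\zeta(s)$.

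Suppose that $|t|\le B$. Then $\psi(t)=t^2$, and $\psi$ is everywhere at most the square, so

$$\Lambda\ge t^2-s^2+\tfrac14(t-s)^2=w(t)-w(s)+v(t)-v(s)+\tfrac14(t-s)^2.$$

The function $v(s)$ equals $2(|s|-2)_+^2$ for $|s|\le4$ and $s^2-8$ for $|s|\ge4$, so $\sqrt v$ is $\sqrt2$-Lipschitz. Hence $v(s)\le2v(t)+4(t-s)^2$. This gives $v(t)+\frac18(t-s)^2\ge\frac1{32}v(s)$, as required.

Suppose that $|t|>B$ and $|s|\le B/2$. Then $\Lambda\ge\frac12(\psi(t)-\psi(s))\ge\frac38B^2$, which suffices.

Suppose finally that $|t|>B$ and $|s|>B/2$. Then $w(s)=w(t)=8$, so the left-hand side is at most $B^2/8$. If $|s|\le|t|$, then $\Lambda\ge0$ and

$$\tfrac{31}{32}v(s)\ge\tfrac{31}{32}(B^2/4-8)\ge B^2/8.$$

If $|s|>|t|$, then

$$\Lambda\ge\tfrac32(\psi(t)-\psi(s))\ge-3B(|s|-B)\ge-\tfrac34s^2,$$

and so $\Lambda+\frac{31}{32}v(s)\ge\frac7{32}B^2-8\ge B^2/8$. □

## REFERENCES

[1] Aden-Ali, I., Cherapanamjeri, Y., Shetty, A. and Zhivotovskiy, N. (2023). Optimal PAC bounds without uniform convergence. *FOCS*.

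[2] Ambroladze, A., Parrado-Hernández, E. and Shawe-Taylor, J. (2006). Tighter PAC-Bayes bounds. *NIPS*.

[3] Audibert, J.-Y. (2007). Progressive mixture rules are deviation suboptimal. *NIPS*.

[4] Audibert, J.-Y. and Catoni, O. (2011). Robust linear least squares regression. *Ann. Statist.* **39**.

[5] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

[6] Cohen, M. B., Lee, Y. T., Musco, C., Musco, C., Peng, R. and Sidford, A. (2015). Uniform sampling for matrix approximation. *ITCS*.

[7] Fischer, S. and Steinwart, I. (2020). Sobolev norm learning rates for regularized least-squares algorithms. *J. Mach. Learn. Res.* **21**.

[8] Forster, J. and Warmuth, M. K. (2002). Relative expected instantaneous loss bounds. *J. Comput. System Sci.* **64**.

[9] Jézéquel, R., Gaillard, P. and Rudi, A. (2019). Efficient online learning with kernels for adversarial large scale problems. arXiv:1902.09917.

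[10] Jun, K.-S., Cutkosky, A. and Orabona, F. (2019). Kernel truncated randomized ridge regression: Optimal rates and low noise acceleration. arXiv:1905.10680.

[11] Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: Localization through offset Rademacher complexity. *COLT*.

[12] Mendelson, S. and Neeman, J. (2010). Regularization in kernel learning. *Ann. Statist.* **38** 526–565.

[13] Mourtada, J., Vaškevičius, T. and Zhivotovskiy, N. (2021). Distribution-free robust linear regression. arXiv:2102.12919.

[14] Oliveira, R. I. (2013). The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties. arXiv:1312.2903.

[15] Shamir, O. (2015). The sample complexity of learning linear predictors with the squared loss. *J. Mach. Learn. Res.* **16**.

[16] Steinwart, I., Hush, D. and Scovel, C. (2009). Optimal rates for regularized least squares regression. *COLT*.

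[17] Tajdini, A., Lee, J. C. H., Scarlett, J. and Jamieson, K. (2026). Optimal linear regression without a variance. arXiv:2611.27983.

[18] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

[19] van der Hoeven, D., Zhivotovskiy, N. and Cesa-Bianchi, N. (2023). High-probability risk bounds via sequential predictors. arXiv:2308.07588.

[20] Vaškevičius, T. and Zhivotovskiy, N. (2020). Suboptimality of constrained least squares and improvements via non-linear predictors. arXiv:2009.09304.

[21] Zhang, H., Li, Y. and Lin, Q. (2024). On the optimality of misspecified spectral algorithms. *J. Mach. Learn. Res.* **25**.
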